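\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
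\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\bth}{\boldsymbol{\vartheta}}
\newcommand{\uo}{\underline{\omega}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\ord}{\mathrm{ord}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title[A short construction of quaternionic big $p$-adic $L$-functions]
{A short construction of the $p$-adic $L$-function of a quaternionic ordinary family}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Shimura curves, Hida families, Serre--Tate expansions, $p$-adic $L$-functions}

\begin{abstract}
Longo, Magrone and Walchek attach to a Hida family a big $p$-adic $L$-function
whose specializations are the $p$-adic $L$-functions of quaternionic eigenforms.
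Their proof goes through an extension of Ohta's theory to Shimura curves.
We replace that theory by a dimension count modulo $p$ and Nakayama's lemma.
The argument needs no hypothesis on the residual representation or on the Hecke
algebra, and the family it produces vanishes at no arithmetic point.
\end{abstract}

\maketitle

\section{Introduction}

Modular forms on a quaternion division algebra have no $q$-expansions, but they
can be expanded in Serre--Tate coordinates. These expansions underlie the work of
Mori, Brooks, Burungale and Magrone on anticyclotomic $p$-adic $L$-functions
\cite{Mori,Brooks,Burungale,Magrone}. For $\GL_2$, Castella \cite{Castella} showed
that the analogous $p$-adic $L$-functions of \cite{CH} vary in Hida families. The
quaternionic counterpart is the main theorem of Longo, Magrone and Walchek
\cite[Theorem 6.3]{LMW}.

The purpose of this note is to give a short proof of that theorem. Let $p$ be an
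odd prime and $N=MD$ an integer prime to $p$, where $M\geq4$, $(M,D)=1$, and $D>1$
is a product of an even number of distinct primes. Let $K$ be an imaginary
quadratic field, of discriminant $-D_K$, in which the primes dividing $Mp$ split
and those dividing $D$ are inert. Let $\I$ be a primitive branch of a Hida family
of tame level $N$ as in \S\ref{sec:branches}, and $\bxi$ a family of Hecke
characters of prime-to-$p$ conductor $c$ as in \S\ref{sec:characters}. We construct
a measure $\sL_{\I,\bxi}\in\widetilde\I[[\Gamma_\infty]]$ and, for every arithmetic
morphism $\kappa$ of $\I$, a non-zero Jacquet--Langlands lift $f_\kappa$ of the
corresponding member of the family, such that
\[
\sL_{\I,\bxi}(\kappa)=\vartheta_\kappa^{-1}(c)\,\sL_{f_\kappa,\xi_\kappa}
\]
whenever $\kappa$ has weight $k\equiv2\pmod{2(p-1)}$. This is Theorem \ref{thm:main}.
It holds for every normalization of the family of lifts, in particular for the one
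chosen in \cite{LMW} (Remark \ref{rem:LMW}). The irreducibility, $p$-distinguishedness
and Gorenstein assumptions of that paper are not needed.

The identity is formal once one has power series over $\widetilde\I$ which specialize
to the Serre--Tate expansions of the forms $f_\kappa$, and the difficulty is to find
such series. In \cite[Sections 3--5]{LMW} they are obtained from inverse limits of
weight $2$ forms, by way of good quotients of Jacobians, their N\'eron models and
$p$-divisible groups, and a $\Lambda$-adic Hodge--Tate sequence. We solve the Hecke
eigenvalue equations directly in the ring of functions on the Igusa tower. A
dimension count shows that the solutions form a finite-dimensional space modulo the
maximal ideal of $\I$, and a line of classical forms at each arithmetic point. The
first fact makes the module presented by the equations finitely generated, and the
second makes it free of rank one at each arithmetic prime. A general linear form on
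this module is the required family.

The ingredients are classical. The count in \S\ref{sec:control}, and the idea of
applying Nakayama's lemma to a dual of the space of $p$-adic forms, are taken from
Hida's proofs of his vertical control theorems \cite{Hida-control,Hida-book}.
Localizing at one arithmetic prime at a time follows Greenberg--Stevens \cite{GS}
and Longo--Vigni \cite{LV}, who work with cohomology. Our use of Baire's theorem is
the countable prime avoidance argument of \cite{SV}, and the final computation with
measures is that of \cite[Theorem 2.11]{Castella} and \cite{LMW}. The closest earlier
approach is the preprint \cite{LMW24}, which also works on the Igusa tower. Its
Theorem 3.13 states that the module of ordinary $\I$-adic forms is free of rank one,
under standing assumptions that include a multiplicity one hypothesis. Overconvergent
methods \cite{Brasca,CHJ} give families locally on weight space, with $p$ inverted.

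Our observation is that the theorem needs only a small part of Hida's method. We use
no big quaternionic Hecke algebra, no $p$-adic Jacquet--Langlands correspondence, no
freeness over $\Lambda$, no multiplicity one modulo $p$, and no irreducibility of the
Igusa tower. From Hida theory we quote only the basic facts about \emph{elliptic}
modular forms on which the definition of $\I$ already rests. We do not recover the
relation with Tate modules which is developed in \cite{LMW} along the way, and we do
not prove that the rank one module of families is always free (Remark \ref{rem:choice}).

Throughout, we fix an isomorphism $\overline\Q_p\simeq\C$ and put
$W=W(\overline\F_p)\subseteq\C_p$. We write $u=\omega(u)\langle u\rangle$ for
$u\in\Z_p^\times$, with $\omega$ the Teichm\"uller character, and view characters of
$1+p\Z_p$ as characters of $\Z_p^\times$ through $\langle\cdot\rangle$.

\section{Shimura curves and modular forms}\label{sec:forms}

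This section recalls the standard facts that we use. References are
\cite{Buzzard,Kassaei}, \cite[\S\S2--4]{Brooks} and \cite[Chapter 8]{Hida-book}.

\subsection{Igusa curves}\label{sec:igusa}
Let $B$ be the quaternion algebra over $\Q$ of discriminant $D$ and $\cO_B$ a maximal
order. Fix $\cO_B\otimes\Z_p\simeq\mathrm M_2(\Z_p)$ and let
$e=\bigl(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\bigr)$. Abelian surfaces $A$
with an action of $\cO_B$ and a level $V_1(M)$ structure (both suppressed from the
notation) are classified by a smooth projective curve $\cX_0$ over $\Z_p$. Let $\uo$
be the $e$-part of the sheaf of invariant differentials of the universal surface. It is
an ample line bundle, with $\uo^2\simeq\Omega^1$. The ordinary locus
$Y\subseteq\cX_0\otimes\F_p$ is the affine open set where the Hasse invariant
$\mathrm{Ha}\in H^0(\cX_0\otimes\F_p,\uo^{p-1})$ does not vanish.

For $m\geq1$, let $\cX_m$ be the \'etale $\cX_0$-scheme classifying embeddings
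$\beta\colon\mu_{p^m}\hookrightarrow eA[p^m]$. Its generic fiber $X_m$ is a
geometrically connected smooth projective curve, a model of the Shimura curve of level
$V_1(Mp^m)$. Modulo $p^n$, the scheme $\cX_m$ is a $(\Z/p^m\Z)^\times$-torsor over the
ordinary locus, so it is smooth and affine. Therefore
\[
\V=\varprojlim_n\varinjlim_m H^0(\cX_m\otimes\Z/p^n\Z,\cO)
\]
is $p$-adically complete and torsion-free, and
$\V/p\V=\varinjlim_m H^0(\cX_m\otimes\F_p,\cO)$. For $m\geq n$, the bundle $\uo$ on
$\cX_m\otimes\Z/p^n\Z$ has a generator $\omega_\beta$ determined by
$\beta^*\omega_\beta=dt/t$, and
\begin{equation}\label{eq:hasse}
\omega_{u\beta}=u^{-1}\omega_\beta\quad(u\in\Z_p^\times),\qquad
\mathrm{Ha}=\omega_\beta^{p-1}\quad\text{modulo }p.
\end{equation}

\subsection{Power series expansions}\label{sec:expansions}
A \emph{signature} is a pair $(k,\varepsilon)$, where $k\geq2$ is even and
$\varepsilon$ is a finite order character of $1+p\Z_p$. We always denote by $m$ the
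least positive integer such that $\varepsilon$ is trivial on $1+p^m\Z_p$. For a field
$F\supseteq\Q_p$ containing the values of $\varepsilon$, let $S_{k,\varepsilon}(F)$ be
the space of $f\in H^0(X_m\otimes F,\uo^k)$ such that
$f(A,u\beta)=\varepsilon\omega^{2-k}(u)f(A,\beta)$ for all $u\in\Z_p^\times$. The rule
$f\mapsto f/\omega_\beta^k$ maps this space to $\V\otimes_{\Z_p}F$.

Let $x\in\varprojlim_m\cX_m(\overline\F_p)$ be a point of the Igusa tower. The completed
local ring of each $\cX_m\otimes W$ at $x$ is $W[[T_x]]$, where $1+T_x$ is the
Serre--Tate coordinate (\cite{Katz}, \cite[\S4]{Brooks}). This gives a ring homomorphism
\[
\V\longrightarrow W[[T_x]],\qquad g\longmapsto g(T_x).
\]
For $f\in S_{k,\varepsilon}(\C_p)$, the resulting series $f(T_x)$ is a Taylor expansion
of $f$ on a smooth connected curve, so
\begin{equation}\label{eq:principle}
f(T_x)=0\ \Longrightarrow\ f=0.
\end{equation}
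In particular we may regard $S_{k,\varepsilon}(F)$ as a subspace of $\V\otimes F$.

\subsection{Hecke operators}\label{sec:hecke}
For $u\in\Z_p^\times$ and primes $\ell\nmid Np$, define operators on $\V$ by
$(g|Z_u)(A,\beta)=g(A,u\beta)$ and
\[
(g|T_\ell)(A,\beta)=\frac1\ell\sum_{C\subseteq A[\ell]}g(A/C,\pi_C\beta),\qquad
(g|U_p)(A,\beta)=\frac1p\sum_{C\subseteq A[p]}g(A/C,\pi_C\beta).
\]
Here $C$ runs over the $\cO_B$-stable subgroups of order $\ell^2$, respectively $p^2$,
which meet the image of $\beta$ trivially, and $\pi_C\colon A\to A/C$ is the quotient map.
The first sum is a trace along a finite \'etale cover. The second is a trace along a finite
flat cover given in Serre--Tate coordinates by adjoining $(1+T_x)^{1/p}$, so it is
divisible by $p$. Since $\pi_C^*\omega_{\pi_C\beta}=\omega_\beta$, these formulas restrict
on $S_{k,\varepsilon}(F)$ to the modular description of the usual operators $T_\ell$ and
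$U_p$ (\emph{cf.} \cite[\S3.6, \S4.4]{Brooks}). By \eqref{eq:hasse}, $Z_u$ acts on
$S_{k,\varepsilon}(F)$ as the scalar $u^k\varepsilon\omega^{2-k}(u)$.

\subsection{The ordinary rank}
For $d\mid D$, write $S_{k,\varepsilon}^{\GL_2}(d)$ for the space of elliptic cusp forms
of weight $k$, level $\Gamma_1(M)\cap\Gamma_0(dp^m)$ and character
$\varepsilon\omega^{2-k}$ at $p$. The \emph{ordinary part} of a space of forms is the
largest $U_p$-stable subspace on which all eigenvalues of $U_p$ are $p$-adic units. We
quote two classical results.
\begin{itemize}
\item[(JL)] As a module for $U_p$ and the $T_\ell$ with $\ell\nmid Np$, the space
$S_{k,\varepsilon}(\overline\Q_p)$ is isomorphic to the $D$-new subspace of
$S^{\GL_2}_{k,\varepsilon}(D)$ (\cite{JL}; see also \cite[\S2]{Hida-Annals}).
\item[(H)] The dimension of the ordinary part of $S^{\GL_2}_{k,\varepsilon}(d)$ does not
depend on $(k,\varepsilon)$ (\cite[Theorems 1.1, 1.2]{Hida-Galois} for $p\geq5$, and
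\cite[\S3]{Hida-Annals} in general).
\end{itemize}

\begin{lemma}\label{lem:rank}
The dimension $r$ of the ordinary part $S_{k,\varepsilon}^\ord(F)$ does not depend on
$(k,\varepsilon)$.
\end{lemma}

\begin{proof}
The space $S^{\GL_2}_{k,\varepsilon}(d)$ is the direct sum, over $d'\mid d$ and
$t\mid d/d'$, of the images of the $d'$-new subspace of $S^{\GL_2}_{k,\varepsilon}(d')$
under the injections $f(z)\mapsto f(tz)$, and these commute with $U_p$. By (H) and
induction on $d$, the ordinary part of the $d$-new subspace has constant dimension. Take
$d=D$ and apply (JL).
\end{proof}

\section{Ordinary families}\label{sec:families}

In this section we construct the power series which interpolate the Jacquet--Langlands
lifts of the members of a Hida family.

\subsection{Primitive branches of Hida families}\label{sec:branches}
Let $\Lambda=\Z_p[[1+p\Z_p]]$, with group-like elements $[u]$. Let $\I$ be a primitive
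branch of tame level $N$ passing through a $p$-stabilized newform on $\Gamma_0(Np)$ of
weight $k_0\equiv2\pmod{2(p-1)}$. Thus $\I\supseteq\Lambda$ is a local domain, finite over
$\Lambda$; we write $\fm$ for its maximal ideal and $\F$ for its finite residue field. A
continuous homomorphism $\kappa\colon\I\to\overline\Q_p$ is \emph{arithmetic} of signature
$(k,\varepsilon)$ if $\kappa([u])=\varepsilon(u)u^{k-2}$. We write $P_\kappa$ for its
kernel, $F_\kappa$ for the fraction field of its image and $\cO_\kappa$ for the valuation
ring of $F_\kappa$. The branch comes with a series $\sum\ba_nq^n\in\I[[q]]$ whose image
under each arithmetic $\kappa$ is an ordinary $p$-stabilized newform of tame conductor $N$
in $S^{\GL_2}_{k,\varepsilon}(D)$. In particular $\ba_p\in\I^\times$.

There are countably many arithmetic morphisms, and their kernels are infinitely many
primes of height one. As $\I$ is a noetherian domain, any infinite set of these primes has
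zero intersection.

Let $\mathcal H$ be the set of operators $T_\ell$, $U_p$, $Z_u$ of \S\ref{sec:hecke}, and put
\[
\ba(T_\ell)=\ba_\ell,\qquad \ba(U_p)=\ba_p,\qquad \ba(Z_u)=u^2[\langle u\rangle].
\]
Then $\kappa(\ba(Z_u))=u^k\varepsilon\omega^{2-k}(u)$ and $\ba(Z_u)\equiv u^2\pmod\fm$. The
Jacquet--Langlands lifts of the specialization at $\kappa$ are the non-zero elements of
\[
\cE_\kappa=\{f\in S_{k,\varepsilon}(F_\kappa):f|T=\kappa(\ba(T))f\text{ for all }T\in\mathcal H\}.
\]

\begin{lemma}\label{lem:line}
The space $\cE_\kappa$ has dimension one over $F_\kappa$.
\end{lemma}

\begin{proof}
By (JL) we may compute in the $D$-new subspace of $S^{\GL_2}_{k,\varepsilon}(D)$. By the
theory of newforms \cite[\S4.6]{Miyake}, the eigenvalues of the $T_\ell$ cut out either the
line spanned by a newform of level $Np^m$, or the plane spanned by $g(z)$ and $g(pz)$ for a
newform $g$ of level $N$. In the second case the two eigenvalues of $U_p$ have product
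$p^{k-1}$, so the unit $\kappa(\ba_p)$ is a simple eigenvalue.
\end{proof}

\subsection{Control theorem}\label{sec:control}
Put
\[
\overline\V=\{g\in\V/p\V:g|Z_u=u^2g\text{ for all }u\in\Z_p^\times\}.
\]
We use the following remark twice. Let $F/\Q_p$ be finite, with valuation ring $\cO$ and
uniformizer $\varpi$, and let $E\subseteq\V\otimes F$ be a finite-dimensional subspace.
Then $L=E\cap(\V\otimes\cO)$ is the unit ball of a norm on $E$, hence a lattice, and
$\overline E=L/\varpi L$ is a subspace of $\V\otimes\cO/\varpi$ of the same dimension as
$E$. If $E$ is $U_p$-stable, the characteristic polynomial of $U_p$ on $\overline E$ is the
reduction of that on $E$.

\begin{lemma}\label{lem:bound}
Let $\F'/\F_p$ be finite and let $H\subseteq\overline\V\otimes\F'$ be a finite-dimensional
subspace with $H|U_p=H$. Then $\dim_{\F'}H\leq r$.
\end{lemma}

\begin{proof}
Let $g\in\overline\V$. By \eqref{eq:hasse}, the section $g\omega_\beta^2$ is invariant under
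$\Z_p^\times$, so it descends to $Y$. For all large $n$, the section
$g\omega_\beta^2\mathrm{Ha}^n$ of $\uo^k$, where $k=2+n(p-1)$, extends to $\cX_0\otimes\F_p$.
For all large $n$ we also have $H^1(\cX_0,\uo^k)=0$ by ampleness, so this section lifts to
some $f\in H^0(\cX_0,\uo^k)$. Then $f$ lies in $\V\cap S_{k,1}(\Q_p)$, and it reduces to $g$
by \eqref{eq:hasse}.

Applying this to finitely many $g$, we find a single $k$ such that
$H\subseteq\overline E\otimes\F'$ for $E=S_{k,1}(\Q_p)$. By Lemma \ref{lem:rank}, $U_p$ has
exactly $r$ non-zero eigenvalues on $\overline E$, counted with multiplicity. All its
eigenvalues on $H$ are non-zero, and the bound follows.
\end{proof}

\begin{proposition}\label{prop:classical}
Let $\kappa$ be arithmetic. If $g\in\V\otimes F_\kappa$ satisfies $g|T=\kappa(\ba(T))g$ for
all $T\in\mathcal H$, then $g\in\cE_\kappa$.
\end{proposition}

\begin{proof}
Let $E=S^\ord_{k,\varepsilon}(F_\kappa)+F_\kappa g$, where $(k,\varepsilon)$ is the signature
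of $\kappa$. On $E$, the eigenvalues of $U_p$ are units and $Z_u$ acts by a scalar congruent
to $u^2$. So Lemma \ref{lem:bound} applies to $\overline E$, and $\dim E\leq r$. Since
$S^\ord_{k,\varepsilon}(F_\kappa)$ already has dimension $r$, it contains $g$.
\end{proof}

\subsection{Jacquet--Langlands lifts in families}
For a finitely generated $\I$-module $J$, with its $\fm$-adic topology, put
$\V\widehat\otimes J=\varprojlim_n\V\otimes_{\Z_p}J/\fm^nJ$ and
\[
\cM(J)=\{g\in\V\widehat\otimes J:g|T=\ba(T)g\text{ for all }T\in\mathcal H\}.
\]
Viewing $\cO_\kappa$ as an $\I$-module through $\kappa$, Proposition \ref{prop:classical}
says that $\cM(\cO_\kappa)[1/p]=\cE_\kappa$. In particular, $\kappa$ induces a
specialization map $\kappa\colon\cM(\I)\to\cE_\kappa$.

\begin{lemma}\label{lem:Q}
There is a finitely generated $\I$-module $Q$ such that $\cM(J)=\Hom_\I(Q,J)$, functorially
in $J$.
\end{lemma}

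\begin{proof}
Lift a basis of $\V/p\V$ to a topological basis $(v_i)$ of $\V$. The elements of
$\V\widehat\otimes J$ are the sums $g=\sum v_i\otimes b_i$ with $b_i\to0$ in $J$. They
correspond bijectively to the continuous $\I$-linear maps $\prod_i\I\to J$, the map attached
to $g$ being $(c_i)\mapsto\sum c_ib_i$. If $v_i|T=\sum_jt_{ij}v_j$, the equation
$g|T=\ba(T)g$ says that this map kills the vector $(t_{ij}-\ba(T)\delta_{ij})_i$ for every
$j$. Let $Q$ be the quotient of $\prod_i\I$ by the closed submodule generated by these
vectors, for all $j$ and all $T\in\mathcal H$. Then $Q$ is profinite and $\cM(J)$ is the
module of continuous linear maps $Q\to J$.

In particular the continuous dual of $Q/\fm Q$ is $\cM(\F)$. This is a subspace of
$\overline\V\otimes\F$ on which $U_p$ acts by a non-zero scalar, so it has dimension at most
$r$ by Lemma \ref{lem:bound}. By Nakayama's lemma for compact modules, $Q$ is finitely
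generated. Its topology is then the $\fm$-adic one, and every linear map $Q\to J$ is
continuous.
\end{proof}

\begin{theorem}\label{thm:family}
The $\I$-module $\cM(\I)$ is finitely generated and torsion-free of rank one. It contains an
element $\cF$ such that $\kappa(\cF)$ is a non-zero element of $\cE_\kappa$ for every
arithmetic $\kappa$.
\end{theorem}

\begin{proof}
Let $P=P_\kappa$. The space $\Hom_\I(Q,F_\kappa)=\cM(\cO_\kappa)[1/p]=\cE_\kappa$ is a line
by Lemma \ref{lem:line}, and $F_\kappa$ is the residue field of $\I_P$. Hence $Q_P$ is
non-zero and cyclic. The annihilator of $Q$ is therefore contained in every $P_\kappa$, so
it is zero, and $Q_P\simeq\I_P$. This proves the first assertion, since
$\cM(\I)=\Hom_\I(Q,\I)$. It also shows that $\cM(\I)_P$ is free of rank one and that
specialization induces an isomorphism
\begin{equation}\label{eq:control}
\cM(\I)_P/P\cM(\I)_P\simeq\cE_\kappa.
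\end{equation}

Thus the image of $\kappa\colon\cM(\I)\to\cE_\kappa$ is non-zero, hence infinite. Its kernel
is a closed subgroup of infinite index in the compact group $\cM(\I)$, so it is nowhere
dense. By Baire's theorem, these countably many kernels do not cover $\cM(\I)$. Take $\cF$
outside their union.
\end{proof}

\begin{remark}\label{rem:choice}
By \eqref{eq:control}, two choices of $\cF$ differ by an element of $\Frac(\I)$ which is a
unit at every arithmetic prime. If $\cM(\I)$ is free, one may take for $\cF$ a generator,
which is unique up to $\I^\times$. This is the case if $\I$ is factorial, since $\cM(\I)$ is
reflexive, or if $\dim\cM(\F)=1$, since then $Q\simeq\I$.
\end{remark}

\subsection{Serre--Tate expansions}\label{sec:ST}
Let $\widetilde\I=\varprojlim_nW\otimes_{\Z_p}\I/\fm^n$. Each arithmetic $\kappa$ extends to
a continuous $W$-algebra map $\widetilde\I\to\cO_{\C_p}$, which we apply to power series
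coefficientwise. Let $\Sigma$ be a non-empty set of points of the Igusa tower.

\begin{definition}\label{def:lift}
An \emph{$\I$-adic lift} along $\Sigma$ is a collection of series
$G_x\in\widetilde\I[[T_x]]$, for $x\in\Sigma$, such that for every arithmetic $\kappa$ there
is a form $f_\kappa\in\cE_\kappa\otimes_{F_\kappa}\C_p$ with
\begin{equation}\label{eq:lift}
\kappa(G_x)=f_\kappa(T_x)\qquad\text{for all }x\in\Sigma.
\end{equation}
\end{definition}

The form $f_\kappa$ is unique by \eqref{eq:principle}. Write the element of Theorem
\ref{thm:family} as $\cF=\sum v_i\otimes b_i$, and put
$\cF(T_x)=\sum b_iv_i(T_x)\in\widetilde\I[[T_x]]$.

\begin{proposition}\label{prop:lift}
\leavevmode
\begin{enumerate}
\item The series $\cF(T_x)$ form an $\I$-adic lift, with $f_\kappa=\kappa(\cF)\neq0$ for all
$\kappa$.
\item A collection $(G_x)$ is an $\I$-adic lift as soon as the condition of Definition
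\ref{def:lift} holds for all $\kappa$ whose kernel lies in some infinite set of arithmetic
primes.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Both sides of \eqref{eq:lift} equal $\sum\kappa(b_i)v_i(T_x)$.

(2) Let $(y_j)$ and $(z_j)$ list all the coefficients of $(\cF(T_x))_{x\in\Sigma}$ and of
$(G_x)_{x\in\Sigma}$, in the same order. Let $P$ belong to the given set. Since $\kappa(\cF)$
spans $\cE_\kappa$, each minor $y_iz_j-y_jz_i$ is killed by all $\kappa$ with kernel $P$. It
therefore vanishes in $W\otimes\I/P$, which embeds in
$\C_p\otimes_{\Q_p}\Frac(\I/P)=\prod_{P_\kappa=P}\C_p$. So its coordinates in a topological
$\Z_p$-basis of $W$ lie in $P$. This holds for infinitely many $P$, whence $y_iz_j=y_jz_i$.
Now let $\kappa$ be any arithmetic morphism. By \eqref{eq:principle} there is a $j$ with
$\kappa(y_j)\neq0$, and $f_\kappa=\kappa(z_j)\kappa(y_j)^{-1}\kappa(\cF)$ satisfies
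\eqref{eq:lift}.
\end{proof}

Part (2) is used only to compare normalizations, in Remark \ref{rem:LMW}.

\section{The $p$-adic $L$-function}\label{sec:L}

It remains to turn power series into measures. The definitions follow \cite[\S4]{Magrone} and
\cite[Section 6]{LMW}.

\subsection{CM points and measures}
Write $p\cO_K=\fp\bar\fp$, with $\fp$ determined by $K\subseteq\overline\Q_p$. Fix $c\geq1$
prime to $pND_K$, let $\cO_c=\Z+c\cO_K$, and let $\Gamma_\infty$ be the Galois group over $K$
of the ring class field of conductor $cp^\infty$. Fix integral ideals $\fa$ prime to $cNp$
representing $\Pic(\cO_c)$, and for each of them a finite idele $a$ which generates it and is
trivial at $cp$. Put
\[
\Nm(\fa)=c^{-1}\#(\cO_c/\fa),\qquad d_\fa=\bigl(\Nm(\fa)\sqrt{-D_K}\bigr)^{-1};
\]
both lie in $\Z_p^\times$. For a function $\varphi$ on $\Gamma_\infty$ and
$u\in\Z_p^\times\subseteq K_\fp^\times$, put
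$(\varphi|[\fa])(u)=\varphi(\mathrm{rec}_K(au))$, where $\mathrm{rec}_K$ is the geometrically
normalized reciprocity map. Let $x(\fa)$ be the CM point of the Igusa tower attached to $\fa$
(\cite[\S2]{Magrone}, \cite[\S6.1]{LMW}). We use no special property of these points.

Let $R$ be $\widetilde\I$ or $\cO_{\C_p}$. By Mahler's theorem, each $G\in R[[T]]$ can be
written as $\int_{\Z_p}(1+T)^zd\nu_G(z)$ for a unique $R$-valued measure $\nu_G$. Define a
measure $\mu_{G,\fa}$ on $\Z_p^\times$ by
\[
\int_{\Z_p^\times}h\,d\mu_{G,\fa}=\int_{\Z_p^\times}h(d_\fa z)\,d\nu_G(z).
\]
Equivalently, $\int(1+T)^ud\mu_{G,\fa}(u)=G^{[p]}((1+T)^{d_\fa}-1)$, where
\[
G^{[p]}(T)=G(T)-\frac1p\sum_{\zeta^p=1}G(\zeta(1+T)-1).
\]
When $G$ is the Serre--Tate expansion of a modular form, $G^{[p]}$ is the expansion of its
$p$-depletion \cite[Proposition 4.17]{Brooks}. If $h$ is continuous and $\Z_p$-valued, then
$\int h\,d\mu_{G,\fa}$ is a convergent $\Z_p$-linear combination of the coefficients of $G$,
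with weights independent of $G$. Hence for $G\in\widetilde\I[[T]]$ we have
\begin{equation}\label{eq:commute}
\kappa\Bigl(\int_{\Z_p^\times}h\,d\mu_{G,\fa}\Bigr)=\int_{\Z_p^\times}h\,d\mu_{\kappa(G),\fa}.
\end{equation}

\subsection{$p$-adic $L$-functions of modular forms}
Let $f\in S_{k,\varepsilon}(\C_p)$ have integral expansions at the points $x(\fa)$, and write
$\mu_{f,\fa}$ for the measure attached to $G=f(T_{x(\fa)})$. Put
$\varepsilon^{1/2}(u)=\varepsilon(\langle u\rangle^{1/2})$. For an anticyclotomic Hecke
character $\xi$ of infinity type $(k/2,-k/2)$, define a measure on $\Gamma_\infty$ by
\begin{equation}\label{eq:Lf}
\sL_{f,\xi}(\varphi)=\sum_\fa\xi(a)\Nm(\fa)^{-k/2}\int_{\Z_p^\times}
\varepsilon^{-1/2}(\Nm(\fa)u)\,\xi_\fp(u)\,(\varphi|[\fa])(u)\,d\mu_{f,\fa}(u).
\end{equation}
For trivial $\varepsilon$, which is the case treated in \cite[\S6.5]{LMW}, this is the $p$-adic
$L$-function of \cite{Magrone} and \cite[\S6.2]{LMW}. We have inserted the twist by
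$\varepsilon^{-1/2}$ in order to cover forms with non-trivial character as well.

\subsection{Families of Hecke characters}\label{sec:characters}
Since $k_0\equiv2\pmod{2(p-1)}$, the critical character $\bth\colon\Z_p^\times\to\I^\times$ is
$\bth(u)=[\langle u\rangle^{1/2}]$. Put $\bchi(\fa)=\bth(c\Nm(\fa))$. Let
$\bxi\colon K^\times\backslash\widehat K^\times\to\I^\times$ be a continuous character of
prime-to-$p$ conductor $c$, trivial on $\widehat\Q^\times$, such that
\[
\bxi(u)=u\,\bth(u)\qquad\text{for }u\in\Z_p^\times\subseteq K_\fp^\times.
\]
The characters used in \cite{Castella,LMW} are of this kind. They are given by
$\bxi(y)=\hat\lambda(y/\bar y)[\langle\hat\lambda(y/\bar y)\rangle^{1/2}]$, where $\hat\lambda$
is the $p$-adic avatar of a Hecke character of infinity type $(1,0)$ unramified at $p$; on
local units, $\hat\lambda$ is the identity at $\fp$ and trivial at $\bar\fp$.

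Let $\kappa$ have signature $(k,\varepsilon)$ with $k\equiv2\pmod{2(p-1)}$, and put
$\vartheta_\kappa=\kappa\circ\bth$. Since $\omega^{k/2-1}$ is trivial,
\begin{equation}\label{eq:theta}
\vartheta_\kappa(u)=\varepsilon^{1/2}(u)u^{k/2-1}.
\end{equation}
So $\kappa\circ\bxi$ equals $\varepsilon^{1/2}(u)u^{k/2}$ on the units at $\fp$, and the inverse
of this on the units at $\bar\fp$. It is therefore the $p$-adic avatar
$y\mapsto\xi_\kappa(y)y_\fp^{k/2}y_{\bar\fp}^{-k/2}$ of an anticyclotomic Hecke character
$\xi_\kappa$ of infinity type $(k/2,-k/2)$, and
\begin{equation}\label{eq:xi}
\xi_\kappa(a)=\kappa(\bxi(a)),\qquad
\xi_{\kappa,\fp}(u)=\varepsilon^{1/2}(u)\quad(u\in\Z_p^\times).
\end{equation}

\subsection{$p$-adic $L$-functions for families}

\begin{definition}\label{def:L}
Let $(G_\fa)$ be an $\I$-adic lift along the points $x(\fa)$. The associated big $p$-adic
$L$-function $\sL_{\I,\bxi}\in\widetilde\I[[\Gamma_\infty]]$ is the measure
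\[
\sL_{\I,\bxi}(\varphi)=\sum_\fa\bchi(\fa)^{-1}\bxi(a)\Nm(\fa)^{-1}
\int_{\Z_p^\times}(\varphi|[\fa])(u)\,d\mu_{G_\fa,\fa}(u).
\]
We write $\sL_{\I,\bxi}(\kappa)$ for its image under an arithmetic morphism $\kappa$.
\end{definition}

\begin{remark}
This is the formula of \cite[Definition 6.2]{LMW}, with two conventions made explicit. The sign
of the exponent in $\bchi$ is the one given by the formula for $\hat\chi_\kappa$ in
\cite[\S6.3]{LMW}. Also, $p$-depletion is described there as deleting the terms whose exponent
is divisible by $p$, and we understand this to refer to exponents of $1+T$. Deleting powers of
$T$ instead would not affect \eqref{eq:commute} or the proof below.
\end{remark}

\subsection{Interpolation}

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item There is an $\I$-adic lift along the points $x(\fa)$ such that, for every arithmetic
$\kappa$, the form $f_\kappa$ is a non-zero Jacquet--Langlands lift, defined over $F_\kappa$, of
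the specialization of $\I$ at $\kappa$.
\item For every $\I$-adic lift along these points and every arithmetic $\kappa$ of weight
$k\equiv k_0\pmod{2(p-1)}$,
\[
\sL_{\I,\bxi}(\kappa)=\vartheta_\kappa^{-1}(c)\,\sL_{f_\kappa,\xi_\kappa}.
\]
In particular, $\sL_{\I,\bxi}(\kappa)$ and $\sL_{f_\kappa,\xi_\kappa}$ generate the same ideal.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Theorem \ref{thm:family} and Proposition \ref{prop:lift}(1). For (2), it
suffices to evaluate both sides on a locally constant function
$\varphi\colon\Gamma_\infty\to\Z_p$. By \eqref{eq:theta} and \eqref{eq:xi},
\[
\kappa\bigl(\bchi(\fa)^{-1}\bxi(a)\Nm(\fa)^{-1}\bigr)
=\vartheta_\kappa^{-1}(c)\,\xi_\kappa(a)\,\Nm(\fa)^{-k/2}\,\varepsilon^{-1/2}(\Nm(\fa)).
\]
Together with \eqref{eq:commute} and \eqref{eq:lift}, this gives
\[
\sL_{\I,\bxi}(\kappa)(\varphi)=\vartheta_\kappa^{-1}(c)\sum_\fa\xi_\kappa(a)\Nm(\fa)^{-k/2}
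\int_{\Z_p^\times}\varepsilon^{-1/2}(\Nm(\fa))\,(\varphi|[\fa])(u)\,d\mu_{f_\kappa,\fa}(u).
\]
Since $\varepsilon^{-1/2}(u)\xi_{\kappa,\fp}(u)=1$ by \eqref{eq:xi}, the sum is
$\sL_{f_\kappa,\xi_\kappa}(\varphi)$ as defined in \eqref{eq:Lf}. The last assertion holds because
$\vartheta_\kappa(c)$ is a unit.
\end{proof}

\begin{remark}\label{rem:LMW}
In \cite{LMW} the series $G_\fa$ are normalized by a generator of a module derived from the big
Galois representation. The forms $f_\kappa$ in \cite[Theorem 6.3]{LMW} are then \emph{defined} to
be the eigenforms satisfying \eqref{eq:lift}, for all $\kappa$ of trivial character and weight
$k\equiv2\pmod{2(p-1)}$. By Proposition \ref{prop:lift}(2), any series with this property form an
$\I$-adic lift, so that theorem is a special case of Theorem \ref{thm:main}(2). The same proposition
shows that it is enough to know \eqref{eq:lift} in weight $2$, the weight in which those series are
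constructed.
\end{remark}

\end{document}
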